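# Hiraguchi's inequality and Sharkovsky's theorem are equivalent to $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiraguchi's inequality says that deleting a point from a poset lowers its dimension by at most one. Marcone and Volpi proved it from weak König's lemma and from $\Sigma^0_2$ induction, but obtained no lower bound. We show that over $\mathsf{RCA}_0$ it is equivalent to the disjunction of these two axioms. So are the intermediate value theorem for finitely many functions and Sharkovsky's theorem on periodic points. We also give an equivalent of every numerical weakening of Hiraguchi's inequality, and we determine the strength of the statement that the dimension of a poset exists.

## 1. Introduction

A *realizer of size $m$* of a poset is a sequence of $m\ge1$ linear extensions, repetitions allowed, whose intersection is the given order. The *dimension* is the least size of a realizer. For $m,r\ge1$ consider:

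> $\mathsf H(m,r)$: for every poset $P$ and $x\in P$, if $P\setminus\{x\}$ has a realizer of size $m$, then $P$ has a realizer of size $m+r$.

Hiraguchi's inequality [7] is the statement $\forall m\,\mathsf H(m,1)$, called $\mathsf{DB_p}$ in [8].

A *$q$-cycle* of a map $f$ is a sequence of $q$ distinct reals $x_0,\dots,x_{q-1}$ with $f(x_t)=x_{t+1}$, indices modulo $q$. *Sharkovsky's theorem* [9] says that if a continuous $f:[0,1]\to[0,1]$ has a $p$-cycle, then it has a $q$-cycle for every $q$ that follows $p$ in the ordering
$$3,5,7,\dots,\ 2\cdot3,2\cdot5,\dots,\ 4\cdot3,4\cdot5,\dots,\ \dots,\ 8,4,2,1.$$

### Previous results

Marcone and Volpi [8] showed that Hiraguchi's theorems on deleting chains are equivalent to $\mathsf{WKL}$. To study $\mathsf{DB_p}$ they introduced two principles.

- $\mathsf{DB_p^+}$ strengthens $\mathsf{DB_p}$ by requiring the new realizer to extend the first $m-1$ given linear orders.
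- $\mathsf{LS}^*$ says that, given finitely many linear orders $L_j$ with subsets $I_j<F_j$, there is a sequence of initial segments $B_j$ with $I_j\subseteq B_j$ and $B_j\cap F_j=\emptyset$.

They proved over $\mathsf{RCA}_0$ that
$$\mathsf{WKL}\vee\mathsf I\Sigma^0_2\ \Rightarrow\ \mathsf{LS}^*\ \Leftrightarrow\ \mathsf{DB_p^+}\ \Rightarrow\ \mathsf{DB_p},\tag{1}$$
and that $\mathsf B\Sigma^0_2$ does not imply $\mathsf{DB_p^+}$. The exact strength of these principles remained open, as did the question whether $\mathsf{RCA}_0$ proves $\mathsf{DB_p}$. They also remarked that the existence of the dimension "appears to require" either $\mathsf{WKL}$ or $\Pi^1_1$ induction.

Few theorems are known to be equivalent to $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$. Friedman, Simpson and Yu [5] proved this for the existence of all iterates of a continuous map of the interval, and Belanger [1] found examples in model theory. The paper [5], from 1993, also proves Sharkovsky's theorem in $\mathsf{WKL}_0$, and in $\mathsf{RCA}_0$ under an additional assumption. To my knowledge, no lower bound for Sharkovsky's theorem over $\mathsf{RCA}_0$ was known. For its constructive status see [4, §1.4.5].

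### New results

**Theorem A.** *Over $\mathsf{RCA}_0$ the following are equivalent.*

1. $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$.
2. *Hiraguchi's inequality $\mathsf{DB_p}$.*
3. $\mathsf{DB_p^+}$.
4. $\mathsf{LS}^*$.
5. *For every finite sequence of continuous functions $f_j:[0,1]\to\mathbb R$ with $f_j(0)<0<f_j(1)$, there is a sequence of reals $x_j$ with $f_j(x_j)=0$.*
6. *Sharkovsky's theorem.*

The equivalence of items 1 and 2 is a case of an exact trade-off. Consider strong collection with $r$ exceptions:

> $\mathsf{SC}(m,r)$: for every $\Pi^0_1$ formula $\psi(j,u)$ there are a number $b$ and a set $D\subseteq m$ with $|D|\le r$ such that, for all $j\in m\setminus D$,
> $$\exists u\,\psi(j,u)\ \to\ \exists u<b\ \psi(j,u).$$

**Theorem B.** *$\mathsf{RCA}_0$ proves that for all $m,r\ge1$,*
$$\mathsf H(m,r)\iff\mathsf{WKL}\vee\mathsf{SC}(m,r).$$

Two pigeonhole principles appear in the consequences; see [2, 11]. The weak pigeonhole principle $\mathsf{WPHP}$ says that for no $t\ge1$ is there a $\Sigma^0_2$-definable injection $2t\to t$. Kaye's generalized principle $\mathsf{GPHP}$ says that for every $t$ there is a $y$ with no $\Sigma^0_2$-definable injection $y\to t$.

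**Corollary C.** *Let $0<\varepsilon<1$ be a standard rational and $c$ a standard natural number. The following holds over $\mathsf{RCA}_0$, and each row is strictly stronger than the next.*

| Bound | Statement | Strength |
|---|---|---|
| $m+o(m)$ | $\forall k\,\exists m,r\ge1\,(kr\le m\wedge\mathsf H(m,r))$ | equivalent to $\mathsf{WKL}\vee\mathsf I\Sigma^0_2$ |
| $(1+\varepsilon)m$ | $\forall m\ge1\ \mathsf H(m,\lceil\varepsilon m\rceil)$ | the same for all $\varepsilon$; follows from $\mathsf{WKL}\vee\mathsf B\Sigma^0_2$; implies $\mathsf{WKL}\vee\mathsf{WPHP}$ |
| $2m$ minus an unbounded amount | $\forall t\,\exists m>t\ \mathsf H(m,m-t)$ | equivalent to $\mathsf{WKL}\vee\mathsf{GPHP}$ |
| $2m-c$ | $\forall m>c\ \mathsf H(m,m-c)$ | provable |

Thus $\mathsf{RCA}_0$ cannot rule out that adding one point nearly doubles the dimension.

Finally, let $\mathsf I\Sigma^1_{1,\mathrm{nf}}$ be induction on $n$ for the statements "$U_n$ has a path", where $(U_n)$ is a sequence of subtrees of $\mathbb N^{<\mathbb N}$. This is induction for $\Sigma^1_1$ formulas in Kleene normal form. Over $\mathsf{ACA}_0$ it is full $\Sigma^1_1$ induction, equivalently $\Pi^1_1$ induction. The next theorem confirms the remark of Marcone and Volpi in a precise form.

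**Theorem D.** *Over $\mathsf{RCA}_0$, the statement "every poset with a finite realizer has a realizer of least size" is equivalent to $\mathsf{WKL}\vee\mathsf I\Sigma^1_{1,\mathrm{nf}}$. It is not provable in $\mathsf{RCA}_0+\mathsf I\Sigma^0_2$.*

There are two main tools. When $\mathsf{WKL}$ fails, Lemma 1 attaches to a $\Sigma^0_2$ statement a nested sequence of intervals such that the statement becomes $\Sigma^0_1$ relative to *any* point of the intersection. Lemma 3 controls *arbitrary* small realizers of certain posets, which removes the need for the extra clause in $\mathsf{DB_p^+}$.

## 2. Conventions

We work in $\mathsf{RCA}_0$ with the codings of [10], and identify $m$ with $\{0,\dots,m-1\}$. A finite sequence of sets or reals is coded by one set. Formulas may contain parameters. Since $\psi(j,u)$ can be written as $\forall v\,\langle j,u,v\rangle\in R$ for a set $R$, the principle $\mathsf{SC}(m,r)$ is a single formula.

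We freely use the following consequences of $\mathsf{RCA}_0$ [10, Chapter II]:

- $\Pi^0_1$ induction, and bounded $\Sigma^0_1$ and $\Pi^0_1$ comprehension;
- strong $\Sigma^0_1$ collection, that is, $\mathsf{SC}(m,0)$ for $\Sigma^0_1$ formulas;
- the intermediate value theorem for one function.

Recall that $\mathsf I\Sigma^0_2$ is equivalent to $\Pi^0_2$ induction and to $\forall m\,\mathsf{SC}(m,0)$ [6, §I.2]. Also
$$\mathsf{SC}(m,r+1)\to\mathsf{SC}(m,r).\tag{2}$$
Indeed, remove one index from $D$ and, if that index has a witness, enlarge $b$.

For unprovability we use a standard fact. If $M\models\mathsf I\Sigma_1$, then $M$ with its $\Delta_1$-definable sets is a model of $\mathsf{RCA}_0+\neg\mathsf{WKL}$. For $n\geq1$, its $\Sigma^0_n$-definable relations are the $\Sigma_n$-definable relations of $M$. We call it the *$\Delta_1$-expansion* of $M$.

## 3. Nested intervals

A *nest* is a sequence $[\frac13,\frac23]=K_0\supseteq K_1\supseteq\cdots$ of nondegenerate closed rational intervals. A *point of the nest* is a real lying in every $K_s$.

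**Lemma 1.** *Assume $\neg\mathsf{WKL}$, and let $\psi(j,u)$ be $\Pi^0_1$. Uniformly in $j$ there are a nest $(K^j_s)_s$ and nonempty sets $Z^j_0\supseteq Z^j_1\supseteq\cdots$, where $Z^j_s\subseteq K^j_s$ is a finite union of closed rational intervals, possibly degenerate, such that:*

(a) *If $\exists u\,\psi(j,u)$, then no real lies in every $Z^j_s$.*

(b) *If some point of the $j$-th nest lies outside $Z^j_s$, then $\exists u\le s\ \psi(j,u)$.*

(c) *If $\neg\exists u\,\psi(j,u)$, then the lengths $|K^j_s|$ tend to $0$.*

*Proof.* Since $\mathsf{WKL}$ fails, there are open rational intervals $V_0,V_1,\dots$ covering $[0,1]$ with no finite subcover [10, §IV.1]. Each set
$$E_s=[0,1]\setminus(V_0\cup\dots\cup V_s)$$
contains a nondegenerate interval. Otherwise it would be a finite set of rationals, and finitely many further $V_i$ would cover it.

Fix $j$ and omit it from the notation. Write $\psi(u)$ as $\forall v\,\psi_0(u,v)$ with $\psi_0$ bounded. We define $K_s$ and a candidate witness $c_s\le s$ by recursion, starting from $K_0=[\frac13,\frac23]$ and $c_0=0$. Let $Z_s$ be the image of $E_s$ under the increasing affine bijection $[0,1]\to K_s$.

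Call $s$ a *refutation stage* if $\neg\psi_0(c_s,v)$ for some $v\le s$. At such a stage put $c_{s+1}=c_s+1$, and let $K_{s+1}$ be the first nondegenerate closed rational interval of length at most $2^{-s}$ contained in $Z_s$. At other stages put $c_{s+1}=c_s$ and $K_{s+1}=K_s$. In both cases $Z_{s+1}\subseteq Z_s$. Observe that
$$\text{if no stage }t\ge s\text{ is a refutation stage, then }\psi(c_s).\tag{3}$$

(a) If $\psi(u)$, then $c_s\le u$ for all $s$. So $c_s$ attains a maximum, and from then on $K_s$ is constant. No real lies in every $E_s$, so no real lies in every $Z_s$.

(b) Let $x\notin Z_s$ be a point of the nest. A refutation stage $t\ge s$ would give $x\in K_{t+1}\subseteq Z_t\subseteq Z_s$. So there is none, and (3) applies.

(c) By (3), there are arbitrarily large refutation stages. ∎

Let $\mathsf{NI}(m,r)$ be the following statement: for every sequence of $m$ nests there are $D\subseteq m$ with $|D|\le r$ and a sequence $(x_j)_{j\in m\setminus D}$ such that $x_j$ is a point of the $j$-th nest.

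**Proposition 2.** *For all $m$ and $r\ge0$, $\mathsf{NI}(m,r)$ implies $\mathsf{WKL}\vee\mathsf{SC}(m,r)$.*

*Proof.* Assume $\neg\mathsf{WKL}$. Given $\psi$, apply $\mathsf{NI}(m,r)$ to the nests of Lemma 1 to get $D$ and $(x_j)$. The formula $x_j\notin Z^j_s$ is $\Sigma^0_1$. By strong $\Sigma^0_1$ collection there is $b$ such that, for $j\in m\setminus D$, if this formula holds for some $s$ then it holds for some $s<b$.

Suppose $j\in m\setminus D$ and $\exists u\,\psi(j,u)$. By (a) and the choice of $b$, we have $x_j\notin Z^j_s$ for some $s<b$. By (b), $\exists u<b\ \psi(j,u)$. ∎

## 4. Hiraguchi's inequality

A *block* is a poset partitioned into a lower side $A$ and an upper side $B$, such that every strict relation goes from $A$ to $B$ and some pair in $A\times B$ is incomparable. A linear extension $\lhd$ *reverses* $(a,b)\in A\times B$ if $b\lhd a$. A *cover* of the block is a finite sequence of linear extensions that together reverse all incomparable pairs in $A\times B$. Every realizer is a cover.

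The *join* of blocks $Q_j=A_j\cup B_j$, for $j<m$, is their disjoint union with the added relations $A_j<B_l$ for $j\ne l$. It is again a block. The standard example of dimension $m$ is the join of $m$ two-element antichains.

**Lemma 3.** *Let $Q$ be the join of $m\ge2$ blocks $Q_j$.*

(a) *Given a sequence of covers of the $Q_j$, of sizes $d_j$, there is a realizer of $Q$ of size $\sum_jd_j$.*

(b) *If $(\lhd_i)_{i<d}$ is a cover of $Q$, there are pairwise disjoint nonempty sets $S_j\subseteq d$ such that $(\lhd_i)_{i\in S_j}$ restricts to a cover of $Q_j$.*

*Proof.* (a) Let $L_j$ be the first member of the cover of $Q_j$. For each member $L$ of that cover, form a linear extension of $Q$, said to be of *type $j$*, by listing:

- first the sets $A_l$ for $l\ne j$, each ordered by the reverse of $L_l$;
- then $Q_j$, ordered by $L$;
- then the sets $B_l$ for $l\ne j$, each ordered by the reverse of $L_l$.

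We check that every incomparable pair occurs in both directions. An incomparable pair in $A_j\times B_j$ is reversed by some order of type $j$ and by no order of another type. Two elements on the same side of $Q_j$ are ordered one way by $L_j$ and the other way by orders of other types. Two elements on the same side of different blocks $Q_j,Q_l$ are ordered oppositely by types $j$ and $l$.

(b) Let $S_j$ be the set of $i<d$ such that $\lhd_i$ reverses some pair in $A_j\times B_j$. The sequence $(S_j)$ exists by bounded $\Sigma^0_1$ comprehension. Each $S_j$ is nonempty and gives a cover of $Q_j$. If one order $\lhd$ reversed pairs $(a,b)$ and $(a',b')$ from different blocks, we would have the cycle $a\lhd b'\lhd a'\lhd b\lhd a$. So the $S_j$ are disjoint. ∎

### Proof of Theorem B

**From $\mathsf H(m,r)$ to the disjunction.** Since $\mathsf{SC}(1,r)$ is trivial, assume $m\ge2$. By Proposition 2 it suffices to prove $\mathsf{NI}(m,r)$.

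Let $(K^j_s)_s$, for $j<m$, be nests. Let $Q_j$ be the block with lower elements $a_j(q,s)$ and upper elements $b_j(q,s)$, for $q\in\mathbb Q$ and $s\in\mathbb N$, where
$$a_j(q,s)<b_j(q',s')\iff q\le q'.$$
It has a cover of size one: sort by $q$, put lower elements before upper elements with the same $q$, and break remaining ties by $s$. By Lemma 3(a), the join $Q$ of these blocks has a realizer of size $m$.

Form $P=Q\cup\{x\}$ by adding the relations
$$a_j(q,s)<x\iff q<\min K^j_s,\qquad x<b_j(q,s)\iff q>\max K^j_s.$$
This is a poset. Indeed, suppose $a_j(q,s)<x<b_l(q',s')$. If $j\ne l$, the outer elements are related in the join. If $j=l$, then $q<q'$ because $K^j_s$ meets $K^j_{s'}$.

By $\mathsf H(m,r)$, the poset $P$ has a realizer of size $m+r$. Apply Lemma 3(b) to its restriction to $Q$. The set $D=\{j:|S_j|\ge2\}$ has at most $r$ elements.

For $j\notin D$, let $\lhd$ be the unique order of the realizer indexed by $S_j$. It covers $Q_j$ alone, so
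$$b_j(q',s')\lhd a_j(q,s)\quad\text{whenever }q'<q.$$
Put $C_j=\{q\in\mathbb Q:a_j(q,0)\lhd x\}$. This set has three properties.

- It is downward closed, since $q'<q$ gives $a_j(q',0)\lhd b_j(q',0)\lhd a_j(q,0)$.
- It contains every $q<\min K^j_s$. Choose $q'$ with $q<q'<\min K^j_s$. Then $a_j(q,0)\lhd b_j(q,0)\lhd a_j(q',s)\lhd x$.
- It omits every $q>\max K^j_s$. Choose $q'$ with $\max K^j_s<q'<q$. Then $x\lhd b_j(q',s)\lhd a_j(q,0)$.

Bisection computes $x_j=\sup C_j$ uniformly in $j\notin D$, and $x_j$ is a point of the $j$-th nest.

**From the disjunction to $\mathsf H(m,r)$.** The case of $\mathsf{WKL}$ follows from (1), so assume $\mathsf{SC}(m,r)$. We adapt Hiraguchi's argument as formalized in [8, §5]. Let $(\lhd_j)_{j<m}$ realize $P\setminus\{x\}$, and put $I=\{y:y<x\}$ and $F=\{y:y>x\}$.

Apply $\mathsf{SC}(m,r)$ to the formula $\psi(j,u)$ saying that $u\in P\setminus\{x\}$ lies strictly between $I$ and $F$ in $\lhd_j$. We obtain $b$ and $D$, and may assume $D\ne\emptyset$ because $r\ge1$. The finite set $\{(j,u)\in m\times b:\psi(j,u)\}$ exists. Using it, define uniformly for $j\notin D$ an initial segment $B_j$ of $\lhd_j$ that contains $I$ and misses $F$:

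- If $j$ has a witness, let $B_j=\{y:y\lhd_ju\}$ for the least witness $u$.
- Otherwise, in $\lhd_j$, each $y$ is at or below an element of $I$, or at or above an element of $F$, and not both. Let $B_j$ be the $\Delta^0_1$ set of elements of the first kind.

For $j\notin D$, insert $x$ into $\lhd_j$ just above $B_j$. For $j\in D$, replace $\lhd_j$ by the two linear extensions
$$I,\ \ x,\ \ P\setminus(I\cup\{x\})\qquad\text{and}\qquad P\setminus(F\cup\{x\}),\ \ x,\ \ F,$$
with each part ordered by $\lhd_j$.

These two orders put $x$ on both sides of every element incomparable with it. Moreover, if $y\lhd_jz$, then $y$ precedes $z$ in one of them. Otherwise $z\in I$ and $y\in F$, which gives $z<y$. So we have a realizer of $P$ of size $m+|D|\le m+r$. ∎

## 5. Proof of Corollary C

All four statements follow from $\mathsf{WKL}$. So assume $\neg\mathsf{WKL}$ and use Theorem B to replace $\mathsf H$ by $\mathsf{SC}$. First note that, for $1\le t\le m$,
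$$\mathsf{SC}(m,m-t)\ \text{ implies that there is no }\Sigma^0_2\text{ injection }m\to t-1.\tag{4}$$
Indeed, let the graph of such an injection be $\exists w\,\chi(j,v,w)$ with $\chi\in\Pi^0_1$. By $\mathsf{SC}(m,m-t)$, the witnesses $\langle v,w\rangle$ can be bounded for $t$ arguments $j$. Bounded $\Pi^0_1$ comprehension then gives a coded injection of a $t$-element set into $t-1$, which is impossible.

**Row 1.** The statement follows from $\mathsf I\Sigma^0_2$. Conversely, given $k$, take $m,r\ge1$ with $2kr\le m$ and $\mathsf{SC}(m,r)$. Then $k(r+1)\le m$. Given an instance with $k$ indices, repeat each index $r+1$ times. Each has a copy outside $D$, so $\mathsf{SC}(k,0)$ holds.

**Row 2.** By (2), the statement is equivalent to $\forall m\,\mathsf{SC}(m,\lfloor\varepsilon m\rfloor)$. Applying this a second time, to the indices in $D$, replaces $\varepsilon$ by $\varepsilon^2$. Hence all standard $\varepsilon\in(0,1)$ give equivalent statements. Taking $\varepsilon=\frac13$ and using (4) gives $\mathsf{WPHP}$.

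Now assume $\mathsf B\Sigma^0_2$. We prove $\mathsf{SC}(m,r)$ for $m\geq1$ and $r=\lceil m/2\rceil$. Put
$$X_b=\{j<m:\exists u<b\ \psi(j,u)\}.$$
Take the largest $i\in\{0,1,2\}$ such that $|X_b|\ge ir$ for some $b$, and fix such a $b$. Then $|X_{b'}\setminus X_b|<r$ for every $b'$.

Suppose no $D\subseteq m$ with $|D|\le r$ works with this $b$. Then for each such $D$ there are $j\in m\setminus(D\cup X_b)$ and $u$ with $\psi(j,u)$. By $\mathsf B\Sigma^0_2$, these witnesses $u$ can all be chosen below one number $b'$. The set $D=X_{b'}\setminus X_b$ now gives a contradiction.

**Row 3.** The statement implies $\mathsf{GPHP}$ by (4). For the converse we use a ranking argument as in [2, §2]. Let $t\ge1$, and take $y$ with no $\Sigma^0_2$ injection $y\to t$. Put $m=yt>t$ and split $m$ into $y$ pieces of size $t$. Let $\psi$ be given.

If some piece contains no index with a witness, let $D$ be its complement. Otherwise let $p(i)$ be the least code $\langle j,u\rangle$ with $j$ in piece $i$ and $\psi(j,u)$. Put
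$$h(i)=|\{i'<y:p(i')<p(i)\}|.$$
These values can be read from any sufficiently long initial segment of $\{\langle j,u\rangle:\psi(j,u)\}$. Such segments exist, and being one is a $\Sigma^0_2$ property. So $h$ is a $\Sigma^0_2$ injection, and $h(i)\ge t$ for some $i$. Thus $t$ indices have witnesses below $p(i)$. Let $D$ be the complement of these indices.

**Row 4.** Apply (2) $c$ times to the trivial $\mathsf{SC}(m,m)$.

**Strictness.** There are models of $\mathsf I\Sigma_1$ satisfying $\mathsf B\Sigma_2+\neg\mathsf I\Sigma_2$ [6], models satisfying $\mathsf{GPHP}+\neg\mathsf{WPHP}$, and models satisfying $\neg\mathsf{GPHP}$ (see [11] and [2, §6]). Their $\Delta_1$-expansions separate consecutive rows. ∎

## 6. The existence of dimension

The next lemma encodes a colouring problem by linear extensions, in the spirit of Yannakakis [12].

**Lemma 4.** *Uniformly in a nonempty tree $T\subseteq2^{<\mathbb N}$, one can construct a block $Q(T)$ and a cover of it of size $10$. The block has a cover of size at most $8$ if and only if $T$ has a path.*

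*Proof.* View $T$ as a graph in which each node is adjacent to its children. Give the edge from $\sigma$ to $\sigma e$ the colour $2(|\sigma|\bmod2)+e\in\{0,1,2,3\}$. The edges at a node $\sigma$ have distinct colours. Let $\Lambda(\sigma)$ be the set of these colours.

A *list colouring* is a function $\kappa$ with $\kappa(\sigma)\in\Lambda(\sigma)$ that takes different values at adjacent nodes. We regard $\kappa(\sigma)$ as selecting an edge at $\sigma$.

*A list colouring exists if and only if $T$ has a path.* Given a path, let each node on it select the edge to the next node, and let every other node select the edge to its parent. Each edge is selected by exactly one endpoint, and the other endpoint selects an edge of a different colour. Conversely, given a list colouring, follow the selected edges from the root. No edge is selected by both endpoints, so this walk always moves to a child.

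*The block.* Define closed intervals $J_i(\sigma)=[l_i(\sigma),r_i(\sigma)]$ for $i<8$:

- for $i<4$, let $J_i(\sigma)=\{0\}$ if $i\in\Lambda(\sigma)$, and $J_i(\sigma)=[-1,1]$ otherwise;
- $J_4(\sigma)=[|\sigma|,|\sigma|+1]$;
- $J_5(\sigma)$ is the interval with address $\sigma$ in the construction of the middle-thirds Cantor set;
- $J_6(\sigma)=-J_4(\sigma)$ and $J_7(\sigma)=-J_5(\sigma)$.

The interval $J_i(\sigma)$ is degenerate exactly when $i\in\Lambda(\sigma)$. Adjacent nodes have intersecting intervals for every $i$. If $\sigma\ne\tau$ are nonadjacent, then their $J_4$-intervals or their $J_5$-intervals are disjoint, so $r_i(\tau)<l_i(\sigma)$ for some $i$.

The block $Q(T)$ has lower elements $a_\sigma,\alpha_i(t)$ and upper elements $b_\sigma,\beta_i(t)$, for $\sigma\in T$, $i<8$ and $t\in\mathbb Q$. Its relations are
$$\begin{aligned}
\alpha_i(t)<\beta_{i'}(u)&\iff i\ne i'\text{ or }t\le u, &\quad a_\sigma<\beta_i(u)&\iff l_i(\sigma)\le u,\\
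a_\sigma<b_\tau&\iff\sigma,\tau\text{ are adjacent}, &\quad \alpha_i(t)<b_\sigma&\iff t\le r_i(\sigma).
\end{aligned}$$

*Constructing covers.* For a set $X$ of pairwise nonadjacent nodes, define a linear extension $L_X$ with four consecutive parts, each ordered by numerical codes:

1. the lower elements other than $a_\sigma$ for $\sigma\in X$;
2. the elements $b_\sigma$ for $\sigma\in X$;
3. the elements $a_\sigma$ for $\sigma\in X$;
4. the remaining upper elements.

For $i<8$, assign positions as follows. Put $\alpha_i(t)$ and $\beta_i(t)$ at $t$, put $a_\sigma$ at $l_i(\sigma)$, and put $b_\sigma$ at $r_i(\sigma)$. For $i'\ne i$, put $\alpha_{i'}(t)$ at $-\infty$ and $\beta_{i'}(t)$ at $+\infty$. Every relation of $Q(T)$ is weakly increasing in position. So sorting by position and breaking ties by $L_X$ gives a linear extension $L_{i,X}$.

Every incomparable lower–upper pair other than the pairs $(a_\sigma,b_\sigma)$ is strictly reversed by the positions for some $i$. Hence the eight orders $L_{i,\emptyset}$, together with the two orders $L_X$ for the nodes of even length and of odd length, form a cover of size $10$. If $\kappa$ is a list colouring, the eight orders $L_{i,\kappa^{-1}(i)}$ already form a cover.

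*Decoding a cover of size at most $8$.* The elements $\alpha_i(t),\beta_i(t)$ form a join of eight blocks. By Lemma 3(b), the cover consists of eight orders $\lhd_i$ such that $\beta_i(u)\lhd_i\alpha_i(t)$ whenever $u<t$. If $i\notin\Lambda(\sigma)$, then
$$a_\sigma\lhd_i\beta_i(l_i(\sigma))\lhd_i\alpha_i(r_i(\sigma))\lhd_ib_\sigma.$$
Let $\kappa(\sigma)$ be the least $i$ such that $\lhd_i$ reverses $(a_\sigma,b_\sigma)$. Then $\kappa(\sigma)\in\Lambda(\sigma)$. If adjacent nodes $\sigma,\tau$ had the same value $i$, we would get the cycle $a_\sigma\lhd_ib_\tau\lhd_ia_\tau\lhd_ib_\sigma\lhd_ia_\sigma$. So $\kappa$ is a list colouring. ∎

### Proof of Theorem D

The statement "$P$ has a realizer of size at most $d$" says that a certain binary tree, obtained uniformly from $d$, has a path. Under $\mathsf{WKL}$ it is $\Pi^0_1$, so there is a least such $d$ if there is one at all, as observed in [8, §2].

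Under $\mathsf I\Sigma^1_{1,\mathrm{nf}}$, suppose $P$ has a realizer of size $d$. The statement "$P$ has a realizer of size at most $d-t$" holds for $t=0$ and fails for $t\geq d$. So it holds for some $t$ and fails for $t+1$, and $d-t$ is the least size.

Conversely, assume that least realizers exist. Let $(T_j)_{j<m}$ be nonempty binary trees, with $m\ge2$. By Lemmas 3(a) and 4, the join of the blocks $Q(T_j)$ has a realizer of size $10m$. Take a realizer of least size, and let $(S_j)$ be given by Lemma 3(b).

If $|S_j|\le8$, then $T_j$ has a path. If $T_j$ has a path and $|S_j|>8$, replace the $j$-th cover by one of size $8$. Lemma 3(a) then gives a smaller realizer, a contradiction. Therefore the set
$$\{j<m:T_j\text{ has a path}\}=\{j<m:|S_j|\le8\}\tag{5}$$
exists.

Now suppose $\mathsf{WKL}$ fails, and fix an infinite binary tree $T$ with no path. It gives the familiar identification of Cantor space with Baire space, as follows. List without repetition the minimal strings outside $T$ as $\rho_0,\rho_1,\dots$. There are infinitely many, since otherwise $T$ would contain all extensions of a long enough node. Every infinite binary sequence is uniquely of the form $\rho_{f(0)}\rho_{f(1)}\cdots$. Every finite one is uniquely of the form $\rho_{n_0}\cdots\rho_{n_{l-1}}\tau$ with $\tau\in T$.

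For a tree $U\subseteq\mathbb N^{<\mathbb N}$, which we may assume nonempty, let $U^*$ consist of the finite binary strings for which $\langle n_0,\dots,n_{l-1}\rangle\in U$. Then $U^*$ is a binary tree, and it has a path exactly when $U$ does. By (5), the set $\{j<m:U_j\text{ has a path}\}$ exists for every sequence $(U_j)$ and every $m$. This gives $\mathsf I\Sigma^1_{1,\mathrm{nf}}$.

Finally, for bounded $\theta$, the formula $\exists x\forall y\exists z\,\theta(x,y,z)$ is equivalent in $\mathsf{RCA}_0$ to $\exists f\,\forall y\,\theta(f(0),y,f(y+1))$. So $\mathsf I\Sigma^1_{1,\mathrm{nf}}$ implies $\mathsf I\Sigma^0_3$. Hence the disjunction fails in the $\Delta_1$-expansion of a model of $\mathsf I\Sigma_2+\neg\mathsf I\Sigma_3$. ∎

## 7. Sharkovsky's theorem

### The reversal

**Proposition 5.** *If both $\mathsf{WKL}$ and $\mathsf I\Sigma^0_2$ fail, then for some $k$ there is a continuous $f:[0,1]\to[0,1]$ with a $2^{k+1}$-cycle and no $2^k$-cycle.*

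*Proof.* Take a $\Pi^0_2$ formula $\theta(j)\equiv\neg\exists u\,\psi(j,u)$ and a number $e$ such that $\theta(0)$, $\forall j\,(\theta(j)\to\theta(j+1))$ and $\neg\theta(e)$. Choose $n=2^k>e$.

Let $K^j_s$ and $Z^j_s$ be given by Lemma 1. If $\theta(j)$ holds, then by (c) the $j$-th nest has a unique point $z_j$, and by (b) this point lies in every $Z^j_s$. We do not assume that the $z_j$ form a sequence.

**Step 1.** *There is a sequence of continuous maps $g_j:[0,1]\to[\frac13,\frac23]$ such that $g_j(z_j)=z_{j+1}$ whenever $\theta(j)$.*

Fix $j$ and put $q_s=\min K^{j+1}_s$. Define piecewise affine functions with rational data by
$$\lambda_s(x)=\max\{0,\ 1-2^s\operatorname{dist}(x,Z^j_s)\},$$
$$\varphi^-_s(x)=q_0+\sum_{t<s}\lambda_t(x)(q_{t+1}-q_t),\qquad\varphi^+_s(x)=\varphi^-_s(x)+\lambda_s(x)\,|K^{j+1}_s|.$$
Since $\lambda_{s+1}\le\lambda_s$ and the intervals are nested,
$$\tfrac13\le\varphi^-_s\le\varphi^-_{s+1}\le\varphi^+_{s+1}\le\varphi^+_s\le\tfrac23.$$

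For every $x$, the difference $\varphi^+_s(x)-\varphi^-_s(x)$ tends to $0$. If $\theta(j)$ holds, then so does $\theta(j+1)$, and $|K^{j+1}_s|\to0$. If $\theta(j)$ fails, then by (a) the point $x$ has positive distance from some $Z^j_s$, so $\lambda_t(x)=0$ for all large $t$.

Let $g_j$ be the common limit. Its code declares that a rational interval $J$ is mapped into a closed rational interval $J'$ when, for some $s$, both $\varphi^-_s$ and $\varphi^+_s$ map $J$ into $J'$. This code is uniform in $j$ and does not depend on deciding $\theta(j)$. It is total by the preceding paragraph and the continuity of $\varphi^\pm_s$.

If $\theta(j)$ holds, then $\lambda_s(z_j)=1$ for all $s$. Hence $g_j(z_j)=\lim_sq_s=z_{j+1}$.

**Step 2.** Define continuous maps $G_0,\dots,G_{n-1}:[0,1]\to[0,1]$ as follows.

- For $i<n-1$, let $G_i$ be the identity on $[0,\frac14]\cup[\frac34,1]$, equal to $g_i$ on $[\frac13,\frac23]$, and affine on the two remaining intervals.
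- Let $G_{n-1}(0)=1$ and $G_{n-1}(1)=0$. Let $G_{n-1}$ be constantly $z_0$ on $[\frac14,\frac34]$ and affine on the two remaining intervals.

*There is no sequence $y_0,\dots,y_n$ with $y_{i+1}=G_i(y_i)$ for all $i<n$ and $y_n=y_0$.*

Suppose there is. If $y_0\notin[\frac14,\frac34]$, then $y_{n-1}=y_0$, so $y_0$ is fixed by $G_{n-1}$. But $G_{n-1}$ has no fixed point outside $[\frac14,\frac34]$. So $y_0$ lies in this interval. Every $G_i$ preserves it, and therefore $y_0=y_n=z_0$.

We prove the $\Pi^0_1$ statement $\forall s\,(y_i\in Z^i_s)$ by induction on $i<n$. It holds for $i=0$. Suppose it holds for some $i<n-1$. Then $\theta(i)$ holds by (a), and $y_i=z_i$. So $\theta(i+1)$ holds and $y_{i+1}=g_i(z_i)=z_{i+1}$, which lies in every $Z^{i+1}_s$.

At $i=e$, part (a) gives $\theta(e)$, a contradiction.

**Step 3.** We insert these maps into the classical period-doubling construction.

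Put $C(0,0)=[0,1]$. For $l<k$ and $i<2^l$, divide $C(l,i)$ into its closed left third $C(l+1,i)$, its open middle third $M(l,i)$, and its closed right third $C(l+1,i+2^l)$. Indices at level $l$ are read modulo $2^l$. Thus $C(k,i)\subseteq C(l,i)$.

Let $h_i:[0,1]\to C(k,i)$ be the increasing affine bijection. Define
$$f=h_{i+1}\circ G_i\circ h_i^{-1}\quad\text{on }C(k,i)\qquad(i<n),$$
and extend $f$ affinely across each gap $M(l,i)$. Then $f$ is continuous, and it has the $2n$-cycle
$$h_0(0),\dots,h_{n-1}(0),\ h_0(1),\dots,h_{n-1}(1).$$
Also $f$ maps $C(l,i)$ into $C(l,i+1)$ for every $l\le k$. This is clear on the level-$k$ intervals inside $C(l,i)$, and follows on the gaps between them by convexity.

Suppose $(x_t)$ is an $n$-cycle. By bounded $\Pi^0_1$ comprehension, there is a largest $l\le k$ such that the cycle meets some $C(l,i)$. After a cyclic shift, $x_t\in C(l,t)$ for all $t$. If $l=k$, the points $y_t=h_t^{-1}(x_t)$ contradict Step 2. So $l<k$, and $x_t\in M(l,t)$ for all $t$.

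Put $d=2^l$. Let $\alpha_t$ be the slope of $f$ on $M(l,t)$, and let $\alpha=\alpha_0\cdots\alpha_{d-1}$. The differences $\delta_t=x_{t+d}-x_t$ satisfy $\delta_{t+1}=\alpha_t\delta_t$ and $\delta_0\ne0$. Hence
$$0=x_n-x_0=\sum_{u<n/d}\delta_{ud}=\delta_0\sum_{u<n/d}\alpha^u.$$
This forces $\alpha=-1$. Then $x_{2d}=x_0$, so $n=2d$ and $l=k-1$.

At this level the slopes can be computed. The gap $M(l,t)$ has endpoints $h_t(1)$ and $h_{t+d}(0)$, and length $3^{-k}$. For $t<d-1$, the endpoints go to the corresponding endpoints of $M(l,t+1)$, so $\alpha_t=1$. For $t=d-1$, they go to $h_d(1)=3\cdot3^{-k}$ and $h_0(1)=3^{-k}$, so $\alpha_{d-1}=-2$. Thus $\alpha=-2$, a contradiction. ∎

### The upper bound

Sharkovsky's theorem is provable in $\mathsf{WKL}_0$ [5]. For completeness we deduce that it also follows from $\mathsf I\Sigma^0_2$, using the classical method of loops of intervals (see [3]).

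Let $\pi$ be a cyclic permutation of $\{1,\dots,p\}$. A *loop* is a periodic sequence $(i_t)$ in $\{1,\dots,p-1\}$ such that, for every $t$, the interval $[i_{t+1},i_{t+1}+1]$ lies between $\pi(i_t)$ and $\pi(i_t+1)$.

**Lemma 6.** *If $q\ne p$ follows $p$ in Sharkovsky's ordering, there is a loop of least period $q$ such that no $e$ satisfies both $\pi^q(e)=e$ and $\pi^t(e)\in\{i_t,i_t+1\}$ for all $t<q$.*

*Proof.* The statement is arithmetical, and $\mathsf{WKL}_0$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$ [10, §IX.2]. So we may argue in $\mathsf{WKL}_0$.

Let $F:[1,p]\to[1,p]$ be the piecewise affine interpolation of $\pi$. By [5], it has a $q$-cycle $(y_t)$. This cycle contains no integer, so the conditions $y_t\in(i_t,i_t+1)$ define a loop.

If this loop fails either requirement, there is a $q$-periodic orbit $(y'_t)$ with $y'_t\in[i_t,i_t+1]$ and $y'_0\ne y_0$. It is a shift of $(y_t)$ or the orbit of $e$. Considering the differences $y'_t-y_t$ shows that the product of the $q$ slopes along the loop is $1$. These slopes are integers, so each is $\pm1$. Therefore each interval of the loop maps affinely onto the next, and all iterates of $F$ are affine on $[i_0,i_0+1]$.

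Both $F^q$ and $F^p$ fix two points of this interval, so both are the identity on it. Applying $F^q$ to $i_0$ gives $p\mid q$, and applying $F^p$ to $y_0$ gives $q\mid p$. This contradicts $p\ne q$. ∎

**Proposition 7.** *$\mathsf I\Sigma^0_2$ implies Sharkovsky's theorem.*

*Proof.* Let $w_1<\dots<w_p$ be the points of a $p$-cycle of $f$, with $f(w_i)=w_{\pi(i)}$. Take the loop of Lemma 6 and put $I_t=[w_{i_t},w_{i_t+1}]$. Let $f_t:I_t\to I_{t+1}$ be $f$ followed by the nearest-point retraction onto $I_{t+1}$. It maps the two endpoints of $I_t$ onto the two endpoints of $I_{t+1}$.

The compositions $f_{t-1}\circ\dots\circ f_0$ have codes uniformly in $t$. For fixed $x$, being defined at $x$ is a $\Pi^0_2$ property of $t$. So all these compositions are total by $\Pi^0_2$ induction. Let $g=f_{q-1}\circ\dots\circ f_0$.

We claim that $g$ has a fixed point in the interior of $I_0$. If $g$ swaps the endpoints, apply the intermediate value theorem. Otherwise $g$ fixes both. Follow either endpoint through the maps $f_t$. By Lemma 6, at some step its image under $f$ falls outside $I_{t+1}$. So $g$ is constant near each endpoint. Hence $g(x)<x$ just inside the left endpoint and $g(x)>x$ just inside the right one, and the intermediate value theorem applies again.

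Let $y_0$ be an interior fixed point and $y_{t+1}=f_t(y_t)$. Endpoints map to endpoints, so every $y_t$ is interior to $I_t$. Therefore $y_{t+1}=f(y_t)$. An equality $y_s=y_t$ with $s<t<q$ would make $t-s$ a period of the loop. So $(y_t)_{t<q}$ is a $q$-cycle. ∎

## 8. Proof of Theorem A

If $\mathsf{DB_p}$ holds and $\mathsf{WKL}$ fails, Theorem B gives $\mathsf{SC}(m,1)$ for all $m$. By (2) we get $\mathsf{SC}(m,0)$ for all $m$, which is $\mathsf I\Sigma^0_2$. Together with (1), this proves the equivalence of items 1–4.

Items 1 and 6 are equivalent by [5] and Propositions 5 and 7.

Item 5 follows from $\mathsf{WKL}$, because the zero sets are nonempty closed subsets of $[0,1]$ and $\mathsf{WKL}_0$ provides a choice sequence for any sequence of such sets [10, §IV.1].

Under $\mathsf I\Sigma^0_2$, apply $\mathsf{SC}(m,0)$ to the formula "$u$ codes a rational zero of $f_j$". Bounded $\Pi^0_1$ comprehension then gives a finite list containing a rational zero for each $f_j$ that has one. For the other indices, bisection finds zeros uniformly. So item 5 holds in this case too.

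Conversely, assume item 5. Given a nest, let $\rho_s$ be the nearest-point retraction onto $K_s$, and put
$$f(x)=\sum_s2^{-s}\bigl(x-\rho_s(x)\bigr).$$
This continuous function is obtained uniformly from the nest, and $f(0)<0<f(1)$. At any $x$, no two summands have opposite signs. So the zeros of $f$ are exactly the points of the nest. Thus item 5 gives $\mathsf{NI}(m,0)$ for every $m$, and Proposition 2 gives item 1. ∎
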